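# Geodesics in Sol and its deformations minimize for exactly one period: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a geodesic of the metric $e^{-2z}dx^2+e^{2\alpha z}dy^2+dz^2$, $\alpha>0$, minimizes length for exactly one period. This was proved by Coiculescu and Schwartz for $\alpha=1$ and by Coiculescu for $\alpha=1/2$, and Coiculescu conjectured it for $0<\alpha\le1$. Our proof treats all $\alpha$ at once. It rests on a compactness argument and one change of variable in the period integral.

## 1. The theorem

Fix $\alpha>0$. Let $G_\alpha$ be $\mathbb R^3$ with the metric
$$ds^2=e^{-2z}dx^2+e^{2\alpha z}dy^2+dz^2$$
and distance function $d$. We call $z$ the *height*. The maps
$$(x,y,z)\mapsto(\pm e^{k}x+x_0,\ \pm e^{-\alpha k}y+y_0,\ z+k),\tag{1}$$
with independent signs, are isometries. So $G_\alpha$ is homogeneous, and hence complete. The Euler–Lagrange equations for a geodesic are
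$$x'=pe^{2z},\qquad y'=qe^{-2\alpha z},\qquad z''=\alpha q^2e^{-2\alpha z}-p^2e^{2z},\tag{2}$$
where $p$ and $q$ are constants. Unless stated otherwise, geodesics have unit speed and are defined on all of $\mathbb R$. There are three kinds, and each has a *period* $P$.

* **Spirals:** $pq\ne0$ and $z$ is not constant. Then $z''=-U'(z)$ for the potential $U=\frac12(p^2e^{2z}+q^2e^{-2\alpha z})$, which is strictly convex and tends to $\infty$ at both ends. So $z$ oscillates between the two roots of $2U=1$, at which $z''\neq0$. Let $P$ be the least period of $z$. Each ascent and each descent takes time $P/2$.
* **Horizontal lines:** $pq\neq0$ and $z$ is constant. Put $P=P_0:=2\pi/\sqrt{2\alpha}$. This is the limit of the periods of nearby spirals (see §2).
* **Planar geodesics:** $pq=0$. Put $P=\infty$.

A geodesic segment of length $T$ is *small*, *perfect* or *large* according as $T<P$, $T=P$ or $T>P$.

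These are the notions of [C]. There $P$ is the period of the velocity in the left-invariant orthonormal frame. That velocity is $(pe^z,qe^{-\alpha z},z')$, which on a spiral has the same least period as $z$. For $\alpha=1/2$ we have $P_0=2\pi$, the limiting value in [C, Proposition 3.5].

> **Theorem.** For every $\alpha>0$, a geodesic segment in $G_\alpha$ is length minimizing if and only if it is small or perfect.

### Previous results

The space $G_1$ is Sol. Its geodesics were described by Grayson [G] and Troyanov [T1]. Coiculescu and Schwartz [CS] proved the Theorem for $\alpha=1$, using an explicit formula for the period and their Bounding Triangle Theorem. Troyanov's recent account of Sol [T2] credits the "if" direction to [CS] and calls it "a much deeper fact" than the other direction.

Coiculescu [C] extended the argument for the "only if" direction to $0<\alpha\le1$ and conjectured the Theorem in that range. The main theorem of [C] is the case $\alpha=1/2$. Its proof separates the endpoints of small segments from those of perfect segments. This takes a Bounding Box Theorem and a Monotonicity Theorem for the boundary of the candidate cut locus. The latter uses Jacobi elliptic functions, estimates for elliptic integrals, and inequalities verified by computer algebra. To my knowledge, the conjecture has remained open for all other $\alpha\in(0,1)$.

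### What is new

We never need to locate the endpoints of small or perfect segments. Instead, an extremal problem produces, for each $T>P_0$, *some* spiral of period $T$ whose perfect segments all minimize (§4). A calculus lemma shows that, up to isometry, there is *only one* spiral of period $T$ (§2). This proves the main theorems of [C] and [CS] without special functions or computer algebra, and it also settles the conjecture.

No result of the papers above is used. From Riemannian geometry we need three textbook facts [dC]:

* In a complete manifold, closed balls are compact and any two points are joined by a minimizing geodesic.
* A minimizing piecewise smooth curve of unit speed is a geodesic, so it has no corners.
* A geodesic does not minimize past a conjugate point.

## 2. The period determines the spiral

Along a geodesic put $u=p^2e^{2z}$, $v=q^2e^{-2\alpha z}$ and $w=z'$. Unit speed and (2) give
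$$u+v=1-w^2,\qquad w'=\alpha v-u,\qquad w''=-2(u+\alpha^2v)\,w.\tag{3}$$
The quantity
$$I=u^\alpha v=|p|^{2\alpha}q^2$$
is constant along the geodesic.

**Lemma 1.** *Every spiral has $P>P_0$. On non-planar geodesics, $P$ is a strictly decreasing function of $I$. Two spirals with the same period differ by an isometry and a shift of time.*

The monotonicity was known for $\alpha=1$ and $\alpha=1/2$, and was conjectured in general in [C, Conjecture 3.6]. The substitution below is adapted from Sabatini's method for Liénard equations [S].

*Proof.* Consider one ascent of a spiral, that is, an open time interval of length $P/2$ on which $w>0$. On it define
$$\phi=\frac{w'}{w}+cw,\qquad c=\tfrac23(\alpha-1).$$
By (3),
$$
\begin{aligned}
-\phi'&=(w'/w)^2+2(u+\alpha^2v)-c(\alpha v-u)\\
&=(w'/w)^2+\tfrac23(\alpha+2)\,u+\tfrac23\alpha(2\alpha+1)\,v\\
&=(w'/w)^2+2c(\alpha v-u)+2\alpha(u+v)\\
&=\phi^2+2\alpha-(2\alpha+c^2)\,w^2 .
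\end{aligned}
$$
The second line is positive. At both ends of the ascent $w=0$, with $w'>0$ at the start and $w'<0$ at the finish. So $\phi$ decreases from $+\infty$ to $-\infty$, and we may use it as the variable of integration:
$$\frac P2=\int_{-\infty}^{\infty}\frac{d\phi}{\phi^2+2\alpha-(2\alpha+c^2)\,w^2}.\tag{4}$$
The denominator is positive and less than $\phi^2+2\alpha$. Hence $P>2\pi/\sqrt{2\alpha}=P_0$.

Next we compare different geodesics at the same value of $\phi$. Solving $u+v=1-w^2$ and $\alpha v-u=\phi w-cw^2$ gives
$$(1+\alpha)u=\alpha-\phi w-\frac{\alpha+2}{3}\,w^2,\qquad (1+\alpha)v=1+\phi w-\frac{2\alpha+1}{3}\,w^2.\tag{5}$$
Formulas (4) and (5) also hold for a horizontal line, with $w=0$ for every $\phi$.

Fix $\phi$, and regard (5) as defining $u$ and $v$ as functions of $w\ge0$. Both are strictly concave and positive at $0$, so the set where both are positive is an interval $[0,w_*)$. On this interval $\log I=\alpha\log u+\log v$ is strictly concave, and its derivative at $w=0$ is $-\phi+\phi=0$. Hence $I$ is strictly decreasing in $w$. So, of two non-planar geodesics, the one with smaller $I$ has larger $w$ at every $\phi$, and by (4) it has the larger period. Likewise, equal values of $I$ give equal periods.

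It follows that two spirals with the same period have the same value of $|p|^{2\alpha}q^2$. The isometry (1) replaces $(p,q)$ by $(\pm e^{-k}p,\pm e^{\alpha k}q)$, so we may assume that they have the same $p$ and $q$. They then have the same lowest height, and the same velocity there. After a horizontal translation and a shift of time they coincide. ∎

*Remark.* As $I$ increases to its value on the horizontal lines, $w$ decreases to $0$ for each $\phi$. So $P\to P_0$, by dominated convergence in (4).

## 3. Large segments do not minimize

**Lemma 2.** *If $\gamma$ is a geodesic of period $P$ and $T>P$, then $\gamma|_{[0,T]}$ is not minimizing.*

*Proof.* Suppose first that $\gamma$ is a spiral. We use a form of the "partner" argument of [CS] and [C]. Choose $s\in(0,T-P)$ with $z'(s)\ne0$. The points $\gamma(s)$ and $\gamma(s+P)$ have the same height, so they are exchanged by a half-turn
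$$(x,y,z)\mapsto(x_0-x,\ y_0-y,\ z),$$
which is an isometry. Apply it to $\gamma|_{[s,s+P]}$ and reverse the direction. The result is another arc of length $P$ from $\gamma(s)$ to $\gamma(s+P)$. Its initial vertical velocity is $-z'(s+P)=-z'(s)\neq z'(s)$. Substituting this arc into $\gamma|_{[0,T]}$ gives a curve with the same endpoints and length, but with a corner. So neither curve is minimizing.

Now let $\gamma$ be a horizontal line. By (3), $u=\alpha v$ and $u+v=1$, so $u+\alpha^2v=\alpha$. Vary $\gamma$ through solutions of (2), not necessarily of unit speed, by changing $z'(0)$ and fixing $\gamma(0)$, $p$ and $q$. This gives a Jacobi field $(\xi,\eta,\zeta)$ that vanishes at $t=0$ and has $\zeta'(0)=1$. Linearizing (2) shows that
$$\zeta''=-2(u+\alpha^2v)\zeta=-2\alpha\zeta,$$
and that $\xi'$ and $\eta'$ are constant multiples of $\zeta$. Thus $\zeta$ is a multiple of $\sin(\sqrt{2\alpha}\,t)$, and all three components vanish at $t=P_0$. So $\gamma(P_0)$ is conjugate to $\gamma(0)$, and $P_0<T$. ∎

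## 4. Small and perfect segments minimize

**Lemma 3.** *For every $T>P_0$ there is a spiral of period $T$ all of whose segments of length $T$ are minimizing.*

The proof adapts the classical construction of an axis of an isometry [dC, Chapter 12]. The function $h$ that we maximize is the square of the holonomy invariant of [CS] and [C].

*Proof.* For points $A,B$ of equal height, with coordinate difference $B-A=(a,b,0)$, put
$$h(A,B)=|a|^\alpha|b|.$$
The isometries (1) preserve $h$. Among all pairs of equal height with $d(A,B)\le T$, the function $h$ attains a maximum $m>0$, because we may take $A$ to be the origin and closed balls are compact. Moreover, for every pair of equal height,
$$h(A,B)=m\quad\Longrightarrow\quad d(A,B)\ge T.\tag{6}$$
Otherwise a small horizontal move of $B$ would increase $h$ and keep the distance below $T$.

Take a maximizing pair $A,B$. By (6), $d(A,B)=T$. Join $A$ to $B$ by a minimizing geodesic $\sigma:[0,T]\to G_\alpha$, and extend $\sigma$ to $\mathbb R$ by
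$$\sigma(t+T)=\sigma(t)+(B-A).$$
Horizontal translations are isometries, so $\sigma$ is a piecewise smooth curve of unit speed. For every $s$, the arc $\sigma|_{[s,s+T]}$ has length $T$. Its endpoints differ by $B-A$, so they have equal height and $h=m$. By (6), this arc is minimizing. Hence $\sigma$ is a geodesic, and all its segments of length $T$ are minimizing.

Since $m>0$, neither $x$ nor $y$ is constant on $\sigma$, so $\sigma$ is not planar. By Lemma 2 its period satisfies $P\ge T>P_0$, so $\sigma$ is a spiral. Its height is $T$-periodic by construction, so $P\le T$. Therefore $P=T$. ∎

**Proof of the Theorem.** Large segments do not minimize, by Lemma 2. For the converse, consider the three kinds of geodesic $\gamma$.

*Spirals.* By Lemma 1, $\gamma$ has period $P>P_0$, and it agrees, up to an isometry and a shift of time, with the spiral that Lemma 3 provides for $T=P$. So its perfect segments minimize. Each small segment lies in a perfect one, so it minimizes too.

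*Horizontal lines.* Tilting the initial velocity of $\gamma$ slightly upward gives spirals $\gamma_n$ converging to $\gamma$. Their periods exceed $P_0$, so $d(\gamma_n(0),\gamma_n(T))=T$ for $0\le T\le P_0$. In the limit, $d(\gamma(0),\gamma(T))=T$.

*Planar geodesics.* Here $\gamma$ lies in a plane $y=\text{const}$ or $x=\text{const}$. This is a hyperbolic plane, of curvature $-1$ or $-\alpha^2$, so every segment of $\gamma$ minimizes within it. The coordinate projection of $G_\alpha$ onto that plane does not increase length, so every segment also minimizes in $G_\alpha$. ∎

## 5. The cut locus and the spheres

The proof of the Theorem is complete. We add short proofs, for all $\alpha>0$, of consequences obtained in [CS] and [C] for $\alpha=1$ and $\alpha=1/2$.

**Corollary.**

1. *The cut locus of the origin is the set of endpoints of perfect segments from the origin. It lies in the plane $z=0$.*
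2. *Two distinct minimizing segments from the origin have the same endpoint if and only if they are perfect and have initial velocities $(p,q,w)$ and $(p,q,-w)$.*
3. *Every metric sphere of positive radius in $G_\alpha$ is homeomorphic to $S^2$.*

*Proof.* Part 1 follows from the Theorem and the periodicity of the height.

For part 2, the half-turn in Lemma 2 gives the "if" direction. Conversely, suppose that two distinct minimizing segments share both endpoints. Neither minimizes any further, since that would give a minimizing curve with a corner. So both are perfect, with the same period, and by Lemma 1 they have the same $I=|p|^{2\alpha}q^2$.

Let $(a,b,0)$ be their common endpoint. By (2), $p$ and $q$ have the signs of $a$ and $b$. Integrating $z''=\alpha qy'-px'$ over a period gives $pa=\alpha qb$, which is the Reciprocity Lemma of [CS] and [C]. So the endpoint and $I$ determine $p$ and $q$. Unit speed then determines $z'(0)$ up to sign.

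For part 3, consider the sphere of radius $T$ about the origin. If $T>P_0$, let $I_T$ be the value of $I$ on the spiral of Lemma 3. Otherwise let $I_T=\infty$. The set
$$D=\{(p,q):\ p^2+q^2\le1,\ \ |p|^{2\alpha}q^2\le I_T\}$$
is a closed topological disc, since in polar coordinates it has the form $r\le\rho(\theta)$ with $\rho$ continuous and positive. By the Theorem and Lemma 1, the sphere is the union of the images of the two continuous maps
$$F_\pm:D\to G_\alpha,\qquad F_\pm(p,q)=\exp\Big(T\big(p,\,q,\,\pm\sqrt{1-p^2-q^2}\,\big)\Big),$$
where $\exp$ is the Riemannian exponential map at the origin. By part 2, each map is injective, and $F_+(p,q)=F_-(\tilde p,\tilde q)$ exactly when $(p,q)=(\tilde p,\tilde q)\in\partial D$. Since $D$ is compact, the sphere is homeomorphic to two copies of $D$ glued along their boundaries, which is $S^2$. ∎
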